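# Optimal Lipschitz interpolation by two-layer networks: a proof of the Bubeck–Li–Nagaraj upper bound conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bubeck, Li and Nagaraj conjectured that, for a suitable activation, $n\le\mathrm{poly}(d)$ randomly labelled points of $\mathbb S^{d-1}$ can be fitted by a two-layer network with $k$ neurons and Lipschitz constant $O(\sqrt{n/k})$, for all $n/d\lesssim k\lesssim n$. We prove this with exact interpolation, no logarithmic loss, and for all labels simultaneously. The result covers softplus, GELU and SiLU. We also prove their conjectured lower bound, up to a factor $\sqrt{\log d}$, for every activation and with no restriction on the weights.

## 1. Introduction

A *network of width $k$* is a function $f(x)=\sum_{j\le k}a_j\psi(w_j\cdot x+b_j)$. Let $x_1,\dots,x_n$ be independent and uniform on $\mathbb S^{d-1}$. Let $X$ be the matrix with these rows, and put $f(X)=(f(x_i))_{i\le n}$. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. The Lipschitz constant of $f$ on the closed unit ball is $\mathrm{Lip}(f)$, and on the sphere it is $\mathrm{Lip}_{\mathbb S}(f)\le \mathrm{Lip}(f)$.

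For a vector $y$ of independent random signs, Bubeck, Li and Nagaraj [1] made two conjectures, each asserted with high probability.

* **Conjecture 1.** Every network of width $k$ with $f(X)=y$ has $\mathrm{Lip}_{\mathbb S}(f)\ge c\sqrt{n/k}$.
* **Conjecture 2.** Let $n\le d^p$, with $p$ an arbitrary constant, and let $Cn/d\le k\le Cn$. For some $\psi$ there is a network of width $k$ with $f(X)=y$ and $\mathrm{Lip}_{\mathbb S}(f)\le C\sqrt{n/k}$.

### Previous results

Conjecture 2 was proved in [1] for $k\asymp n$, and for $k=1$, $n\le cd$. That paper also gives an approximate fit when $n\log n\asymp d^q$ and $k\asymp d^{q-1}$ with $q$ even. For intermediate widths, the best bound I know is $O((n/k)\log d)$, for ReLU and $k\ge Cn\log n/d$ [1, Theorem 1]. This is more than the square of the conjectured value.

Bubeck and Sellke [2] proved Conjecture 1 up to logarithms for polynomially bounded weights. They also showed that a weight restriction is necessary at depth three. For unrestricted weights, Shmalo [3] proved the bound $c\sqrt{n/(k\log(knd))}$ for piecewise linear activations. His logarithm improves to $\log(kd)$ when $n\gtrsim kd^2\log(kd)$. For general activations, the conjectured rate was known only in special regimes, such as $n\asymp d$ [1] or widths at most three [3].

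### New results

Call $\psi$ *admissible* if it is $C^3$, its first three derivatives are bounded, $\psi'(-\infty)=0$ and $\psi'(+\infty)=1$. Softplus, GELU and SiLU are admissible.

**Theorem 1.** *Let $\psi$ be admissible and let $p\ge1$ be an integer. There are $C,c>0$, depending only on $\psi$ and $p$, with the following property. Let $n\le d^p$ and $k\ge\max(2,Cn/d)$. With probability at least $1-Ce^{-cd}$, for every $y\in\mathbb R^n$ there is a network $f$ of width $k$ with*
$$f(X)=y,\qquad \mathrm{Lip}(f)\le C\Big(\frac{|y|}{\sqrt k}+\|y\|_\infty\Big).$$
*After adding a suitable constant to $\psi$, the value $k=1$ is also allowed when $Cn/d\le 1$.*

Taking $y\in\{\pm1\}^n$ proves Conjecture 2 in its whole range.

For the lower bound, let $\mathcal R_k$ be the set of all sums $\sum_{j\le k}g_j(u_j\cdot x)$ with unit vectors $u_j$ and bounded Borel functions $g_j:[-1,1]\to\mathbb R$. Each neuron may thus have its own data-dependent activation.

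**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $d\ge3$ and $n,k\ge1$. Fix $y\in\mathbb R^n$, and let $y^\circ$ be $y$ with its average subtracted. With probability at least $1-e^{-kd}$, every Lipschitz $f\in\mathcal R_k$ satisfies*
$$|\langle y^\circ,f(X)\rangle|\le C\sqrt{k\log d}\;|y^\circ|\,\mathrm{Lip}_{\mathbb S}(f).$$

For random signs, $|y^\circ|^2\ge n/2$ with probability at least $1-2e^{-n/4}$. Every interpolant in $\mathcal R_k$ then has
$$\mathrm{Lip}_{\mathbb S}(f)\ge c\sqrt{n/(k\log d)}.$$
This extends the spherical result of [3] to all activations, and removes $n$ and $k$ from the logarithm.

I do not remove the remaining factor $\sqrt{\log d}$ from Conjecture 1. Theorem 1 does not cover ReLU itself.

### Method

The starting point is the principle of Gonon, Grigoryeva and Ortega [4]. Hidden weights are drawn from a law that ignores the target. The readout is the target's representing density evaluated at those weights, and a second moment controls the result.

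We apply this to the linear functional $f\mapsto\langle\lambda,f(X)\rangle$, whose density is vector-valued, so that each sampled weight carries about $d/2$ linear parameters. Pairs of neurons with opposite signs realise these parameters. Such derivative neurons were used for memorisation in [5], without Lipschitz control.

Because the sampled weights ignore the data, the Lipschitz requirement can be imposed as a fixed *convex* constraint on the readout. Projecting onto it gives a network that depends continuously on $\lambda$ and correlates optimally with $\lambda$. The Borsuk–Ulam theorem then turns correlation into exact interpolation. This avoids iterating on residuals, which would cost a logarithm.

## 2. Tools

In Sections 2–5 we construct networks of width $O(k)$ under the standing assumption
$$k_0\le k\le n\le\min(d^p,\,c_0kd),\tag{1}$$
with $k_0$, $1/c_0$ and $d$ sufficiently large. "W.h.p." means with probability $1-O(e^{-\Omega(d)})$.

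A parameter $\theta\ge1$ will be fixed in Section 5. The constants $c,C,c_1,C_1,C_2$ depend only on $\psi$ and $p$, and **not on $\theta$**. The thresholds in (1), the constants in "w.h.p.", and $C_\theta$ may depend on $\theta$.

A *continuous family* $(F_\lambda)$ consists of networks of width at most $Ck$ such that $\lambda\mapsto F_\lambda(X)$ is continuous. It is *odd* if $F_{-\lambda}=-F_\lambda$.

We use Bernstein's inequality, the Sudakov–Fernique inequality, the contraction principle, and the following standard facts [6, 7].

**(F1)** Let $\zeta_1,\dots,\zeta_n$ be independent, each uniform on a centred sphere of radius at most 1 in a space of dimension at least $\max(2,d/2)$. If $\Phi$ is $L$-Lipschitz for the Euclidean metric on the product, then $\mathbb P(|\Phi-\mathbb E\Phi|>s)\le2e^{-cds^2/L^2}$. The same holds with a median.

**(F2)** W.h.p. $\|X\|\le C(1+\sqrt{n/d})$. If $n\le d$ and $0<u\le1$, then $\|XX^\top-I\|\le C(\sqrt{n/d}+u)$ with probability at least $1-2e^{-du^2}$.

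**(F3)** (Chevet.) Let $\Gamma\in\mathbb R^{k\times d'}$ and $g\in\mathbb R^k$ be standard Gaussian, with $d'\le d$. For bounded $T\subset\mathbb R^k$,
$$\mathbb E\sup_{b\in T}|\Gamma^\top b|\le C\Big(\sqrt d\,\sup_T|b|+\mathbb E\sup_T|\langle g,b\rangle|\Big).$$

**(F4)** (Figiel–Lindenstrauss–Milman [8].) There are at most $Ck$ vectors $\gamma_l\in\mathbb R^k$ such that $G(v)=\sum_l|\gamma_l\cdot v|$ satisfies $|v|\le G(v)\le2|v|$.

**(F5)** (Chaining.) Let $(Y_s)$ be indexed by a centred ball of radius $O(1)$ in dimension at most $d$, with $Y_0=0$. Suppose that for all $u>0$,
$$\mathbb P\big(|Y_s-Y_{s'}|>|s-s'|(\alpha\sqrt u+\beta u)+\gamma u\big)\le2e^{-u}.$$
Then for each integer $L\ge1$ there is a $2^{-L}$-net on which $\mathbb E\max|Y_s|\le C(\alpha\sqrt d+\beta d+\gamma dL^2)$. If $\gamma=0$ and $Y$ is continuous, the bound holds on the whole ball. (Link successive dyadic nets. Level $l$ has $e^{O(dl)}$ links, so take $u\asymp dl$ and sum.)

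**Lemma 3.** *Let $\zeta_i$ be as in (F1). Let $Z(\lambda)=\sup_\phi|\sum_i\lambda_i\phi_i(\zeta_i)|$, where $\phi$ ranges over a fixed bounded family of $n$-tuples of $L$-Lipschitz functions. Suppose $\mathbb EZ(\lambda)\le L\sqrt k|\lambda|$ for all $\lambda$. For fixed $\varepsilon\in(0,1)$ and $c_0$ small enough, w.h.p.*
$$|Z(\lambda)-\mathbb EZ(\lambda)|\le\varepsilon L\sqrt k\,|\lambda|\quad\text{for all }\lambda\in\mathbb R^n.$$

*Proof.* Put $\delta=\varepsilon/4$ and take a $\delta$-net of $\mathbb S^{n-1}$ of size at most $(3/\delta)^n$. By (F1), the deviation is at most $\delta L\sqrt k$ throughout the net, except with probability $2(3/\delta)^ne^{-c\delta^2kd}$.

Both $Z$ and $\mathbb EZ$ are seminorms. On the unit sphere we therefore have $\max Z\le(1+\delta)L\sqrt k+\delta\max Z$, so $\max Z\le2L\sqrt k$. Passing to the nearest net point bounds every deviation by $4\delta L\sqrt k$. ∎

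## 3. Diffuse coefficients

Let
$$\Lambda_\theta=\big\{\lambda\in\mathbb R^n:\ \tfrac12\le|\lambda|\le1,\ \ \|\lambda\|_\infty\le\min(k^{-1/2},\theta d^{-1/2})\big\}.$$

**Proposition 4.** *W.h.p. there is an odd continuous family $(D_\lambda)_{\lambda\in\mathbb R^n}$ such that*
$$D_\lambda(0)=0,\qquad \mathrm{Lip}(D_\lambda)\le C_\theta,\qquad |D_\lambda(X)|\le C_1\sqrt k$$
*for all $\lambda$, and $\langle\lambda,D_\lambda(X)\rangle\ge\sqrt k$ for all $\lambda\in\Lambda_\theta$.*

### 3.1 The random features

For large $R$, the $2p+1$ functions $s\mapsto\psi'(R(s-r))$, $r=0,\dots,2p$, are linearly independent. Indeed, their values at $\frac12,\dots,2p+\frac12$ tend to a triangular matrix with unit diagonal.

So there is a combination $H(s)=\sum_r\alpha_r\psi(R(s-r))$ whose derivative $h=H'$ is nonzero and orthogonal, in $L^2(N(0,1))$, to all polynomials of degree less than $2p$. Fix such an $H$. The functions $h,h',h''$ are bounded.

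Write $x=(t,z)\in\mathbb R^{d_1}\times\mathbb R^{d_2}$ with $d_1=\lfloor d/2\rfloor$, and put $m=\max(k,d)$. For $W\in\mathbb R^{k\times d_1}$ with rows $w_j$ and $V\in\mathbb R^{k\times d_2}$ with rows $v_j$, set
$$a(t)=k^{-1/2}\big(h(w_j\cdot t)\big)_{j\le k},\qquad L_V(x)=\langle a(t),Vz\rangle .$$
Note that $|a(t)|\le C$.

**Lemma 5.** *There is a deterministic $W$ with the following properties.*

(a) *$\|W\|\le C\sqrt m$. Hence $a$ is $C\sqrt{m/k}$-Lipschitz.*

(b) *For independent uniform $x,x'$, we have $\mathbb E|a(t)|^2\ge c$ and $\mathbb E\langle a(t),a(t')\rangle^2\le C/k$.*

(c) *If $k\ge d$ and $\Gamma\in\mathbb R^{k\times d_2}$ is standard Gaussian, then $\mathbb E\,\mathrm{Lip}(L_\Gamma)\le C\sqrt d$.*

*Proof.* Draw the $w_j$ independently from $N(0,(d/d_1)I)$. The random variable $\mathbb E_x|a(t)|^2$ is bounded and its mean is bounded below. So it exceeds some $c>0$ with probability bounded below. By Markov's inequality, it now suffices to prove each upper bound on average over $W$. For (a) this is standard.

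(b) Given $t,t'$, the pair $(w_j\cdot t,w_j\cdot t')$ is centred Gaussian with a covariance matrix $\Sigma$. By (F1), $\mathbb E\|\Sigma-I\|^{2p}\le Cd^{-p}$.

Let $\kappa(\Sigma)=\mathbb E\,h(Y_1)h(Y_2)$ for $Y\sim N(0,\Sigma)$. This function is bounded, and smooth near $I$. Each of its derivatives of order less than $p$ at $I$ is a standard Gaussian integral of $h(y_1)h(y_2)$ against a polynomial of degree less than $2p$, and so vanishes. Thus $|\kappa(\Sigma)|\le C\|\Sigma-I\|^p$.

By independence of the $w_j$,
$$\mathbb E_W\langle a(t),a(t')\rangle^2\le\kappa(\Sigma)^2+C/k.$$
Averaging over $t,t'$ and using $k\le d^p$ gives (b).

(c) Put $b(t,\tau)=k^{-1/2}(h'(w_j\cdot t)\,w_j\cdot\tau)_j$. Differentiating in $z$ and in $t$ gives
$$\mathrm{Lip}(L_\Gamma)\le\sup_{|t|\le1}|\Gamma^\top a(t)|+\sup_{|t|,|\tau|\le1}|\Gamma^\top b(t,\tau)|.$$
We apply (F3) to both terms. We have $|b|\le C\|W\|/\sqrt k$, and Sudakov–Fernique gives $\mathbb E\sup|\langle g,a(t)\rangle|\le C\sqrt d$. It remains to show
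$$\mathbb E\sup|Y_{t,\tau}|\le C\sqrt{kd},\qquad Y_{t,\tau}=\sum_jg_j\,h'(w_j\cdot t)\,w_j\cdot\tau .\tag{2}$$

Let $(t,\tau)$ and $(t',\tau')$ be points of the ball of radius $\sqrt2$ at distance $\delta$. For integers $q\ge2$,
$$|h'(w\cdot t)-h'(w\cdot t')|^q\le C^q|w\cdot(t-t')|^2.$$
Hence each centred summand of $Y_{t,\tau}-Y_{t',\tau'}$ has $q$-th absolute moment at most $C^qq!\,\delta^2$. Bernstein's inequality gives the hypothesis of (F5) with $\alpha=C\sqrt k$, $\beta=0$, $\gamma=C$. So on a $(d/k)$-net,
$$\mathbb E\max|Y|\le C\big(\sqrt{kd}+d\log^2(ek/d)\big)\le C\sqrt{kd}.$$

To leave the net, use Hölder's inequality and $\|v\|_4^2\le\|v\|_\infty|v|$. For points at distance at most $\delta$,
$$|Y_{t,\tau}-Y_{t',\tau'}|\le C\|g\|_4(\|W\|\delta)^{1/2}\|W\|+C|g|\,\|W\|\delta .$$
For $\delta=d/k\le 1$, the right side has mean at most $Ck\sqrt\delta=C\sqrt{kd}$. This proves (2). ∎

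Fix this $W$. Define the compact, convex, symmetric set
$$\mathcal K=\begin{cases}\{V:\ \|V\|_F\le A\sqrt k,\ \mathrm{Lip}(L_V)\le A\},&k\ge d,\\ \{V:\ \|V\|\le A\},&k<d.\end{cases}$$
By Lemma 5(c) and Markov's inequality, we can choose $A=A(\psi,p)$ so that $\mathbb P(\Gamma/\sqrt d\in\mathcal K)\ge11/12$. In both cases, every $V\in\mathcal K$ has $\|V\|_F\le A\sqrt k$, and $z\mapsto L_V(t,z)$ is $C$-Lipschitz for $|t|\le1$.

### 3.2 Correlation

Put
$$\xi(\lambda)=\sum_i\lambda_i\,a(t_i)z_i^\top,\qquad Z(\lambda)=\max_{V\in\mathcal K}\langle V,\xi(\lambda)\rangle=\max_{V\in\mathcal K}\langle\lambda,L_V(X)\rangle.$$
Up to the factor $k^{-1/2}$, the rows of $\xi(\lambda)$ are the values of the density $w\mapsto\sum_i\lambda_ih(w\cdot t_i)z_i$ at the sampled weights.

**Lemma 6.** *W.h.p. $Z(\lambda)\le C\sqrt k|\lambda|$ for all $\lambda$, and $Z(\lambda)\ge c_1\sqrt k$ on $\Lambda_\theta$.*

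*Proof.* Let $M_\lambda=(\sum_i\lambda_i^2a(t_i)a(t_i)^\top)^{1/2}$. For $\lambda\in\Lambda_\theta$, Lemma 5(b) gives
$$\mathbb E\operatorname{tr}M_\lambda^2\ge c,\qquad \mathbb E\operatorname{tr}M_\lambda^4\le C\sum_i\lambda_i^4+C/k\le C/k.$$
By Hölder's inequality, $\mathbb E\operatorname{tr}M_\lambda^2\le(\mathbb E\operatorname{tr}M_\lambda)^{2/3}(\mathbb E\operatorname{tr}M_\lambda^4)^{1/3}$. Hence $\mathbb E\operatorname{tr}M_\lambda\ge c\sqrt k$.

The number $\operatorname{tr}M_\lambda$ is the nuclear norm of the $k\times n$ matrix with columns $\lambda_ia(t_i)$, and that norm is at most $\sqrt k\|\cdot\|_F$. So $\operatorname{tr}M_\lambda$ is $C\sqrt k$-Lipschitz in $\lambda$. As a function of $X$, its Lipschitz constant is at most $\sqrt k\,\|\lambda\|_\infty\,C\sqrt{m/k}\le C\theta$.

Apply (F1) on a net of $\Lambda_\theta$ of small constant mesh. Except with probability $C^ne^{-ckd/\theta^2}$,
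$$\operatorname{tr}M_\lambda\ge c\sqrt k\quad\text{for all }\lambda\in\Lambda_\theta.\tag{3}$$
W.h.p. we also have $|z_i|\ge\frac12$ for all $i$. Condition on $t_1,\dots,t_n$ with these two properties. The $z_i$ are then independent and uniform on spheres, and
$$\mathbb E_zZ(\lambda)\le A\sqrt k\,\mathbb E_z\|\xi(\lambda)\|_F\le C\sqrt k|\lambda|.$$

For the lower bound, replace $z_i$ by the standard Gaussian vector $r_iz_i/|z_i|$, where the $r_i$ are independent $\chi_{d_2}$ variables. This turns $\xi(\lambda)$ into a matrix distributed as $M_\lambda\Gamma$. Since $\mathbb E\max r_i\le C\sqrt d$, the contraction principle gives
$$C\sqrt d\;\mathbb E_zZ(\lambda)\ge\mathbb E\max_{V\in\mathcal K}\langle V,M_\lambda\Gamma\rangle\ge d^{-1/2}\,\mathbb E\big[Y\mathbf 1_{\{\Gamma/\sqrt d\in\mathcal K\}}\big],$$
where $Y=\langle\Gamma,M_\lambda\Gamma\rangle\ge0$.

We have $\mathbb EY=d_2\operatorname{tr}M_\lambda$ and $\mathbb EY^2\le3(\mathbb EY)^2$. By Cauchy–Schwarz, an event of probability at most $1/12$ carries at most half of $\mathbb EY$. With (3), this gives $\mathbb E_zZ(\lambda)\ge c\sqrt k$ on $\Lambda_\theta$. Lemma 3, applied to the $z_i$, completes the proof. ∎

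### 3.3 Proof of Proposition 4

For $\rho>0$, define the network
$$N_V(x)=\frac1{2\rho\sqrt k}\sum_{j\le k}\big[H(w_j\cdot t+\rho\,v_j\cdot z)-H(w_j\cdot t-\rho\,v_j\cdot z)\big].$$
It has width $2(2p+1)k$, is odd and continuous in $V$, and vanishes at $x=0$. Let
$$Z'(\lambda)=\sup_{V\in\mathcal K}|\langle\lambda,N_V(X)-L_V(X)\rangle|.$$
We claim that for a suitable $\rho$, w.h.p.
$$\sup_{\mathcal K}\mathrm{Lip}(N_V)\le C_\theta,\qquad Z'(\lambda)\le C\sqrt k|\lambda|\ \text{ on }\mathbb R^n,\qquad Z'\le\tfrac14c_1\sqrt k\ \text{ on }\Lambda_\theta.\tag{4}$$

*Case $k\ge d$.* As $\rho\to0$, $N_V\to L_V$ in $C^1$ of the ball, uniformly on the compact set $\mathcal K$. Any small enough $\rho$ gives (4).

*Case $k<d$.* Take $\rho=\eta\sqrt d/\theta$, where $\eta=\eta(\psi,p)$ is small. Since $h$ is bounded,
$$|\nabla_tN_V|\le C\|W\|/\rho\le C\theta/\eta,\qquad |\nabla_zN_V|\le C\|V\|\le C.$$
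This gives the first part of (4). Now condition on the $t_i$ and put
$$e_{ij}(s)=\frac{H(w_j\cdot t_i+\rho s)-H(w_j\cdot t_i-\rho s)}{2\rho}-s\,h(w_j\cdot t_i).$$
Then
$$Z'(\lambda)\le k^{-1/2}\sum_j\sup_{|v|\le A}\Big|\sum_i\lambda_ie_{ij}(v\cdot z_i)\Big|.$$

Each $e_{ij}$ is odd and satisfies $|e_{ij}'(s)|\le C\min(1,\rho|s|)$. So $e_{ij}(v\cdot z_i)-e_{ij}(v'\cdot z_i)$ is centred. Its subgaussian norm is at most $C|v-v'|/\sqrt d$, and its subexponential norm is at most $C\rho|v-v'|/d$.

The subgaussian bound and (F5) give $\mathbb E_zZ'(\lambda)\le C\sqrt k|\lambda|$ for all $\lambda$. The subexponential bound, Bernstein's inequality and (F5) give, on $\Lambda_\theta$,
$$\mathbb E_zZ'(\lambda)\le C\sqrt k\,\frac\rho d\big(\sqrt d\,|\lambda|+d\|\lambda\|_\infty\big)\le C\eta\sqrt k.$$
The functions $N_V-L_V$ are $C$-Lipschitz in $z$. So Lemma 3 gives the rest of (4) when $\eta$ is small.

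*The continuous choice.* Let $V(\lambda)$ maximise
$$\langle V,\xi(\lambda)\rangle-\frac{c_1}{4A^2\sqrt k}\|V\|_F^2$$
over $\mathcal K$. This is the metric projection onto $\mathcal K$ of a fixed multiple of $\xi(\lambda)$, so it is continuous and odd.

The penalty is at most $c_1\sqrt k/4$ on $\mathcal K$. By Lemma 6 and (4), $\langle\lambda,N_{V(\lambda)}(X)\rangle\ge c_1\sqrt k/2$ on $\Lambda_\theta$. The upper bounds on $Z$ and $Z'$ give $|N_V(X)|\le C\sqrt k$ for all $V\in\mathcal K$. Take $D_\lambda=(2/c_1)N_{V(\lambda)}$. ∎

## 4. Large coefficients

Coordinates larger than $\theta/\sqrt d$ need a different construction. Let
$$\mathcal M_\theta=\{\mu\in[0,k^{-1/2}]^n:\ |\mu|\le1,\ \#\operatorname{supp}\mu\le d/\theta^2\}.$$

**Proposition 7.** *Let $\theta$ exceed a suitable absolute constant. W.h.p. there is a continuous family $(P_\mu)_{\mu\in\mathcal M_\theta}$ with $|P_\mu(0)|+\mathrm{Lip}(P_\mu)\le C$ and*
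$$|P_\mu(X)-\nu(\mu)|\le C_2\sqrt k/\theta,$$
*where $\nu(\mu)$ is a vector satisfying $\sqrt k\,\mu_i\le\nu_i(\mu)\le2\sqrt k\,\mu_i$ for all $i$.*

*Proof.* Place consecutive intervals $I_1,\dots,I_n$ of lengths $\mu_i^2$ in $[0,1]$, starting at 0. Define $Q=Q(\mu)\in\mathbb R^{k\times n}$ by
$$Q_{ji}=\Big(k\cdot\mathrm{length}\big(I_i\cap[\tfrac{j-1}k,\tfrac jk]\big)\Big)^{1/2}.$$
This matrix is continuous in $\mu$. Its rows have norm at most 1. Its $i$-th column $Q_i$ has norm $\sqrt k\mu_i$ and is supported on at most two consecutive rows. The odd-numbered rows therefore have disjoint supports, as do the even-numbered rows. Hence $\|Q\|\le\sqrt2$ and $\|Q\|_F\le\sqrt k$.

For $S\subset[n]$ with $\#S\le d/\theta^2$, let $\mathcal Q_S$ be the set of matrices that satisfy these two norm bounds, whose columns vanish outside $S$, and whose columns are each supported on two consecutive rows. For $Q\in\mathcal Q_S$, let $U$ be the Frobenius projection of $QX$ onto $\{\|U\|\le2\}$. With $G$ from (F4) and $x'$ uniform on the sphere, put
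$$\widetilde P_Q(x)=G(Ux)-\mathbb E_{x'}G(Ux'),\qquad\nu_i=G(Q_i).$$
The function $\widetilde P_Q$ is 4-Lipschitz. The subtracted constant lies in $[0,\,4\min(1,\sqrt{k/d})]$. We estimate $\widetilde P_Q(X)-\nu$ on and off $S$.

*On $S$.* By (F2), the submatrix $X_S$ of rows indexed by $S$ lies in $\{Y:\|YY^\top-I\|\le C/\theta\}$ with probability at least $\frac12$. Apply (F1) to the distance from this set, and take a union bound over at most $2^n$ sets $S$. W.h.p., every $S$ admits a decomposition
$$X_S=Y+\Xi,\qquad\|YY^\top-I\|\le C/\theta\le1,\qquad\|\Xi\|_F\le\sqrt k/\theta .$$
Let $Q_S$ be the submatrix of columns indexed by $S$. Then $\|Q_SY\|\le2$, and the projection is 1-Lipschitz, so $\|U-Q_SY\|_F\le\sqrt2\|\Xi\|_F$. Consequently
$$\|UX_S^\top-Q_S\|_F\le\|U\Xi^\top\|_F+\|(U-Q_SY)Y^\top\|_F+\|Q_S(YY^\top-I)\|_F\le C\sqrt k/\theta .$$
The function $G$ is 2-Lipschitz, and the subtracted constant contributes at most $4\sqrt{\#S\cdot k/d}\le4\sqrt k/\theta$. So the error on $S$ has norm at most $C\sqrt k/\theta$.

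*Off $S$.* Here $\nu_i=0$. Fix $S$ and $Q\in\mathcal Q_S$, and condition on $X_S$. Then $\widetilde P_Q$ is a fixed centred 4-Lipschitz function, so
$$\mathbb E|\widetilde P_Q(X_{S^c})|\le C\sqrt{n/d}\le\sqrt k/\theta.$$
By (F1), $|\widetilde P_Q(X_{S^c})|\le2\sqrt k/\theta$ except with probability $2e^{-ckd/\theta^2}$.

The set $\mathcal Q_S$ lies in a union of at most $k^d$ balls of radius $\sqrt k$ and dimension at most $2d$. It therefore has a $(1/k)$-net of size $k^{Cd}$. By (1), we can take a union bound over all $2^nk^{Cd}$ pairs of a set and a net point.

Finally, w.h.p. $\|X\|^2\le Ck$ by (F2). So $\|Q-Q'\|_F\le1/k$ implies
$$|\widetilde P_Q(X)-\widetilde P_{Q'}(X)|\le2\big(\|X\|+\sqrt{n/d}\big)\|X\|/k\le C\le\sqrt k/\theta.$$
Thus the error off $S$ is at most $3\sqrt k/\theta$ for every $Q\in\mathcal Q_S$.

*Realisation by $\psi$.* As $R\to\infty$, $(\psi(Rs)+\psi(-Rs))/R\to|s|$ uniformly on bounded sets, with uniformly bounded derivative. Make this substitution in each term of $G(Ux)$, with one large $R$ for all $\mu$. Use one more neuron for the constant, and call the result $P_\mu$.

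Its gradient has the form $U^\top\sum_ls_l\gamma_l$ with $|s_l|\le C$. By (F4), $|\sum_l s_l\gamma_l|\le2\max|s_l|$. Hence $\mathrm{Lip}(P_\mu)\le C$. ∎

## 5. Proof of Theorem 1

### Step 1: combining the two families

Let $\Lambda=\{\lambda:|\lambda|=1,\ \|\lambda\|_\infty\le k^{-1/2}\}$. For $\lambda\in\Lambda$, let $\lambda'$ be $\lambda$ with each coordinate clipped to $[-\theta/\sqrt d,\theta/\sqrt d]$. Put $\mu=\lambda-\lambda'$. Its positive and negative parts $\mu_\pm$ lie in $\mathcal M_\theta$.

We may assume $C_1\ge1$. Put $C_3=4C_1^2(C_1+1)$, and fix $\theta\ge8C_2C_3$ large enough for Proposition 7. This is legitimate because $C_1$ and $C_2$ do not depend on $\theta$. Define
$$F_\lambda=4\big[D_{\lambda'}+C_3(P_{\mu_+}-P_{\mu_-})\big].$$
This is an odd continuous family. For some $C_4=C_4(\psi,p)\ge1$, both $\mathrm{Lip}(F_\lambda)$ and $\sup_{|x|\le1}|F_\lambda(x)|$ are at most $C_4$.

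Each nonzero $\mu_i$ has the sign of $\lambda_i$, and $|\mu_i|\le|\lambda_i|$. So Proposition 7 gives
$$C_3\langle\lambda,P_{\mu_+}(X)-P_{\mu_-}(X)\rangle\ge\big(C_3|\mu|^2-\tfrac14\big)\sqrt k.$$

* If $|\mu|\le1/(2C_1)$, then $\lambda'\in\Lambda_\theta$, and $\langle\lambda,D_{\lambda'}(X)\rangle\ge(1-C_1|\mu|)\sqrt k\ge\sqrt k/2$.
* Otherwise $C_3|\mu|^2\ge C_1+1$, while $\langle\lambda,D_{\lambda'}(X)\rangle\ge-C_1\sqrt k$.

In both cases,
$$\langle\lambda,F_\lambda(X)\rangle\ge\sqrt k\qquad(\lambda\in\Lambda).\tag{5}$$

### Step 2: single points

We use the cap neurons of [1]. W.h.p. $x_i\cdot x_l\le\frac14$ for all $i\ne l$. Then each point $x$ of the unit ball has $x_i\cdot x\ge0.8$ for at most one $i$. Put
$$\chi(s)=\tfrac{10}R\psi\big(R(s-0.9)\big),\qquad B_v(x)=\sum_iv_i\,\chi(x_i\cdot x).$$
We have $|\chi'|\le C$. As $R\to\infty$, $\chi\to10(s-0.9)_+$ uniformly on $[-1,1]$, and $\chi'\to0$ uniformly on $[-1,0.8]$. So for large $R$ and all $v\in\mathbb R^n$,
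$$|B_v(X)-v|\le\frac{\|v\|_\infty}{4C_4},\qquad\mathrm{Lip}(B_v)\le C\|v\|_\infty.\tag{6}$$
The width of $B_v$ is the number of nonzero entries of $v$.

### Step 3: exact interpolation

For $u\in\mathbb S^{n-1}$, let $\beta$ be the $k$-th largest of the numbers $|u_i|$. Let $u^\flat$ be $u$ clipped to $[-\beta,\beta]$. Put $u^\sharp=u-u^\flat$ and $\alpha=\|u^\sharp\|_\infty$. Then $u^\sharp$ has fewer than $k$ nonzero entries, and $\alpha+\beta=\|u\|_\infty>0$.

If $\beta>0$, then $|u^\flat|\ge\sqrt k\,\beta$, so $\lambda=u^\flat/|u^\flat|$ lies in $\Lambda$. Define
$$f_u=B_{u^\sharp}+\beta F_\lambda,$$
omitting the second term when $\beta=0$. This is an odd continuous family: continuity at $\beta=0$ holds because the $F_\lambda$ are uniformly bounded. Also $\mathrm{Lip}(f_u)\le C(\alpha+\beta)$.

Let $y\ne0$. Projecting $f_u(X)$ onto $y^\perp$ gives an odd continuous map $\mathbb S^{n-1}\to\mathbb R^{n-1}$. By the Borsuk–Ulam theorem it has a zero. So $f_u(X)=sy$ for some $u$ and $s$. Replacing $u$ by $-u$ if necessary, we may assume $s\ge0$.

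Taking sup norms and using (6) gives
$$\alpha\le2s\|y\|_\infty+2C_4\beta.\tag{7}$$
If $\beta>0$, take the inner product of $f_u(X)=sy$ with $\lambda$. Since $\langle\lambda,u^\sharp\rangle\ge0$, (5)–(7) give
$$\beta\sqrt k\le s|y|+\frac\alpha{4C_4}\le\frac32s|y|+\frac\beta2 .$$
Hence $\beta\le3s|y|/\sqrt k$, and this also holds when $\beta=0$. Combining with (7),
$$0<\alpha+\beta\le Cs\big(|y|/\sqrt k+\|y\|_\infty\big).$$
In particular $s>0$. The network $f=f_u/s$ interpolates $y$ exactly, has the required Lipschitz constant, and has width at most $C_5k$ for some $C_5=C_5(\psi,p)$. None of the events used depends on $y$.

### Step 4: removing assumption (1)

Let $\bar k$ be the width in Theorem 1, and put $k=\min(n,\lfloor\bar k/C_5\rfloor)$. Take the constant $C$ of the theorem large. We may assume $d$ is large, since otherwise the probability bound is vacuous. If $k\ge k_0$, then (1) holds and Step 3 proves the theorem, using $|y|/\sqrt n\le\|y\|_\infty$ when $k=n$.

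If $k<k_0$, then $\min(n,\bar k)=O(1)$ and $n/d$ is as small as we wish. It suffices to achieve $\mathrm{Lip}(f)=O(|y|)$. By (F2), w.h.p. $XX^\top\succeq\frac14I$.

Scale $y$ so that $\|y\|_\infty=1$, and choose $b$ with $\psi'\ge\frac12$ on $[b-2,b+2]$. There are numbers $s_i$ with $\psi(b+s_i)-\psi(b)=y_i$ and $|s_i|\le2|y_i|$. There is then a vector $w$ with $w\cdot x_i=s_i$ for all $i$ and $|w|\le4|y|$. The function $\psi(w\cdot x+b)-\psi(b)$ is the required network. It has width 2, or width 1 for the activation $\psi-\psi(b)$. ∎

## 6. Proof of Theorem 2

In this section all constants are absolute. Unbounded weights rule out the usual parameter nets. We use norming sets instead, whose size does not depend on the magnitude of the parameters. The next lemma is the Fekete point and power argument of Bloom, Bos, Calvi and Levenberg [9]; see also [10, §4.1].

**Lemma 8.** *Let $K\subset\mathbb R^m$ be nonempty and compact, and let $D\ge2$ be an integer. There is $K_0\subset K$ with $\log\#K_0\le Cm\log D$ such that $\max_K|P|\le e\max_{K_0}|P|$ for every polynomial $P$ of degree at most $D$.*

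*Proof.* Let $r=m\lceil10\log D\rceil$. The restrictions to $K$ of polynomials of degree at most $Dr$ form a space of dimension
$$N\le\binom{m+Dr}m\le\big(e(1+Dr/m)\big)^m\le e^r.$$
Let $K_0$ consist of $N$ points of $K$ that maximise the absolute determinant of the evaluation matrix of a basis. By Cramer's rule, the associated Lagrange functions are bounded by 1 on $K$. Interpolating $P^r$ gives $\max_K|P|^r\le N\max_{K_0}|P|^r$. ∎

**Smoothing.** For an integer $M\ge1$, the Jackson kernel
$$J_M(\cos\varphi)=\Big(\frac{\sin(M\varphi/2)}{\sin(\varphi/2)}\Big)^{2d}$$
is a polynomial of degree $d(M-1)$ in $\cos\varphi$. Let $T_Mf(x)=\mathbb Ef(x')$, where $x'$ has density proportional to $J_M(x\cdot x')$ on the sphere. The operator $T_M$ preserves means, and $T_1f$ is the mean of $f$. By the Funk–Hecke formula, $T_M$ maps $g(u\cdot x)$ to a polynomial in $u\cdot x$ of degree at most $d(M-1)$.

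The angle $\varphi$ between $x$ and $x'$ has unnormalised density $J_M(\cos\varphi)\sin^{d-2}\varphi$. For $M\ge2$, this is at least $(2M/\pi)^{2d}(2\varphi/\pi)^{d-2}$ on $[0,\pi/M]$, so its total mass is at least $c^dM^{d+1}$. It is at most $\pi^{2d}\varphi^{-d-2}$ everywhere. Splitting the integral at $A/M$ with $A=\pi^2/c$ gives
$$\mathbb E\varphi\le\frac AM+\frac1M\Big(\frac{\pi^2}{cA}\Big)^d\le\frac CM.$$
The bound $\mathbb E\varphi\le C/M$ is trivial for $M=1$.

Let $\mathrm{Lip}_{\mathbb S}(f)\le1$. Then $T_Mf\to f$ uniformly. For uniform $x$ and given $\varphi$, the pair $(x,x')$ is distributed as
$$\cos(\varphi/2)\,\omega\pm\sin(\varphi/2)\,\omega',$$
where $(\omega,\omega')$ is a uniform orthonormal pair. Given $\omega$, the difference $f(x)-f(x')$ is an odd, $\varphi$-Lipschitz function of $\omega'$. By (F1), its subgaussian norm $\|\cdot\|_{\rm sg}$ is at most $C\varphi/\sqrt d$. Jensen's inequality and the triangle inequality give
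$$\|f-T_Mf\|_{\rm sg}\le\frac C{M\sqrt d}.\tag{8}$$

**Summing over scales.** Let $f\in\mathcal R_k$ with $\mathrm{Lip}_{\mathbb S}(f)\le1$. Write
$$f-T_1f=\sum_{l\ge1}\Delta_l,\qquad\Delta_l=T_{2^l}f-T_{2^{l-1}}f.$$
Each $\Delta_l$ has the form $\sum_{j\le k}q_j(u_j\cdot x)$, with polynomials $q_j$ of degree less than $D_l=2^ld$. Such expressions are described by $m_l=k(d+D_l)$ real parameters, namely the $u_j$ and the coefficients of the $q_j$. For fixed $x$, the value is a polynomial of degree at most $D_l$ in these parameters.

Let $K^l\subset\mathbb R^{m_l}$ be the set of parameters whose function $\Delta$ has mean zero and $\|\Delta\|_{\rm sg}\le C2^{-l}/\sqrt d$. This set is closed and does not depend on the data. By (8), it contains the parameters of $\Delta_l$ for every $f$ under consideration.

For a fixed point of $K^l$, the variable $\langle y^\circ,\Delta(X)\rangle$ has subgaussian norm at most $C2^{-l}|y^\circ|/\sqrt d$. For fixed $X$, it is a polynomial of degree at most $D_l$ in the parameters.

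Apply Lemma 8 to the intersection of $K^l$ with the closed ball of radius $R$. The resulting set has log-cardinality at most $Ckd\,2^l\,l\log d$. By a union bound over it, except with probability $e^{-2^lkd}$,
$$\sup|\langle y^\circ,\Delta(X)\rangle|\le C|y^\circ|\sqrt{l\,2^{-l}\,k\log d},$$
where the supremum is over that intersection.

Neither the bound nor the probability depends on $R$, and the exceptional events increase with $R$. So the same statement holds for the supremum over all of $K^l$.

Finally, $\langle y^\circ,T_1f(X)\rangle=0$, the series $\sum_l\sqrt{l2^{-l}}$ converges, and $\sum_{l\ge1}e^{-2^lkd}\le e^{-kd}$. Summing over $l$ proves the theorem when $\mathrm{Lip}_{\mathbb S}(f)\le1$. The general case follows by scaling. ∎
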